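\documentclass[12pt, draftclsnofoot, onecolumn, romanappendices]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\hh}{{\sf H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\uA}{\mb{A}}\newcommand{\uB}{\mb{B}}\newcommand{\uC}{\mb{C}}
\newcommand{\uD}{\mb{D}}\newcommand{\uE}{\mb{E}}\newcommand{\uG}{\mb{G}}
\newcommand{\uH}{\mb{H}}\newcommand{\uI}{\mb{I}}\newcommand{\uK}{\mb{K}}
\newcommand{\uL}{\mb{L}}\newcommand{\uM}{\mb{M}}\newcommand{\uP}{\mb{P}}
\newcommand{\uQ}{\mb{Q}}\newcommand{\uR}{\mb{R}}\newcommand{\uS}{\mb{S}}
\newcommand{\uT}{\mb{T}}\newcommand{\uU}{\mb{U}}\newcommand{\uV}{\mb{V}}
\newcommand{\uW}{\mb{W}}\newcommand{\uX}{\mb{X}}\newcommand{\uY}{\mb{Y}}
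\newcommand{\uZ}{\mb{Z}}\newcommand{\ue}{\mb{e}}\newcommand{\uu}{\mb{u}}
\newcommand{\uw}{\mb{w}}\newcommand{\zero}{\mb{0}}
\newcommand{\uHd}{\mb{H}_{\rm d}}
\newcommand{\uGam}{\boldsymbol{\Gamma}_1}
\newcommand{\uGamh}{\widehat{\boldsymbol{\Gamma}}_1}
\newcommand{\uSig}{\boldsymbol{\Sigma}}
\newcommand{\uTh}{\boldsymbol{\Theta}}
\newcommand{\uPsi}{\boldsymbol{\Psi}}
\newcommand{\uOm}{\boldsymbol{\Omega}}
\newcommand{\uXi}{\boldsymbol{\Xi}}
\newcommand{\umu}{\boldsymbol{\mu}}
\newcommand{\Gs}{\Gamma_{\rm s}}
\newcommand{\dz}{\frac{dz}{2\pi{\rm i}}}
\newcommand{\Foo}{{}_1F_1}

\title{Exact Schur Complement Analysis and Sharp Wishart Bound\\
for MIMO Zero-Forcing under Rician Fading of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under Rician fading, the signal-to-noise ratios (SNRs) of multiple-input/multiple-output (MIMO) zero-forcing detection (ZF) are governed by a Schur complement (SC) in a noncentral Wishart matrix. Siriteanu, Takemura, Kuriki, Richards, and Shin showed that a mean--correlation condition makes this SC central Wishart, with the same law as in the mean-matched \emph{virtual} Rayleigh model. Outside that condition, exact laws have been available only for zero-mean interferers or a rank-one channel mean. We treat every mean, transmit correlation, and SC size. First, we express the moment generating function (m.g.f.) of the matrix SC in finite form. Second, we write the density and the outage probability of each ZF SNR as a single contour integral. Third, we prove that the Laplace transform of the SC never exceeds that of the virtual SC, and that the mean--correlation condition is exactly the case of equality. Hence, the widely used virtual approximation is always an upper bound on the average error probability and a lower bound on the ergodic rate.
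\end{abstract}

\section{Introduction}

\subsection{Background, Motivation, Scope, and Main Assumptions}

ZF is one of the simplest detectors for MIMO spatial multiplexing. Its performance is well understood for Rayleigh fading, but a line-of-sight component gives the channel matrix $\uH$ a nonzero mean $\uHd$. The Gramian $\uW=\uH^\hh\uH$ is then noncentral Wishart, and the ZF SNRs, which are proportional to $1/[\uW^{-1}]_{i,i}$, become hard to characterize.

We work in the model of \cite{SC}: $\uH$ is complex Gaussian, it has at least as many rows as columns, and its rows are independent with a common covariance matrix. We place no restriction on $\uHd$ or on that (nonsingular) covariance matrix.

\subsection{Previous Work on MIMO ZF for Rician Fading}

For $\uHd=\zero$, the ZF SNRs are Gamma-distributed \cite{gore,kiessling}. For $\uHd\ne\zero$, a common approach replaces $\uW$ with a virtual central Wishart matrix of the same mean \cite{steyn}. The accuracy of the resulting Gamma approximation was found to be erratic in \cite{tvt}.

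The closest earlier work is \cite{SC}. Its Theorem~1 states that the matrix SC has a specified central Wishart distribution (CWD) iff a matrix $\uM$, defined in \eqref{eq:params} below, vanishes. Its Theorem~2 states that the scale matrix of that CWD equals the virtual one iff $\uM=\zero$. It also gives a determinantal m.g.f.\ for zero-mean interferers, which extends the scalar result of \cite{twc13}. It leaves the general m.g.f.\ as an unevaluated average, and it does not compare the actual and virtual laws analytically when $\uM\neq\zero$.

The scalar SC was later determined for $\operatorname{rank}\uHd=1$, as an infinite series \cite{rank1,chisq}; higher rank is left open in \cite{rank1}. The ZF densities of \cite{kieburg} rest on a unitary invariance that a general $\uHd$ destroys. For noncentral Wishart matrices, expectations involving the inverse are studied in \cite{hillier} and bounded in \cite{delmoral}. We know of no earlier exact law for a general mean, and of no proof that the virtual model errs in a fixed direction.

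\subsection{Goals and Approach}

We aim to find the law of the SC when $\uM\ne\zero$, and to extend the theorems of \cite{SC} to a comparison that holds for all $\uM$. As in \cite{kiessling,SC}, conditioning on the interfering columns reduces both tasks to the study of a random projection $\uQ$.

The exact results use the density of $\uQ$, a matrix analogue of the projected normal law (see \cite{chikuse} for such laws on Grassmann manifolds). The comparison uses a Cram\'er--Rao-type argument. Its key input is a monotonicity property, which we prove with the Jucys--Murphy calculus \cite{jucys} familiar from unitary integration \cite{novak}.

\subsection{Contributions}

For every mean and transmit correlation, we obtain the following.
\begin{itemize}
\item Theorem~\ref{th:matrix} gives the m.g.f.\ of the matrix SC, of any size, as an explicit differential operator of finite order applied to a determinant of elementary functions.
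\item Theorem~\ref{th:scalar} converts a Rayleigh performance formula for any stream into the exact Rician formula by one contour integral. For a rank-one mean, it replaces the infinite series for the m.g.f.\ in \cite{rank1} with a finite sum.
\item Theorem~\ref{th:bound}, our main result, shows that the SC dominates the virtual SC in the matrix-variate Laplace transform order (for this order, see \cite{genest}). The mean--correlation condition of \cite{SC} is its equality case.
\end{itemize}

\subsection{Notation}

The superscript $\hh$ denotes Hermitian transpose, $\etr(\cdot)=e^{\tr(\cdot)}$, and $\ue_i$ is the $i$th coordinate vector. The order $\succeq$ is the positive semidefinite order, and $\|\cdot\|_2$ is the spectral norm. A \emph{standard Gaussian} matrix has independent ${\cal CN}(0,1)$ entries. We write ${\cal CW}_v(q,\uSig)$ for the $v\times v$ complex CWD with $q$ degrees of freedom and scale $\uSig$, and $(a)_k=a(a+1)\cdots(a+k-1)$.

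For a partition $\kappa$, $s_\kappa(\uY)$ is the Schur polynomial in the eigenvalues of $\uY$, $f^\kappa$ is the number of standard tableaux, and $[a]_\kappa=\prod_{(i,j)\in\kappa}(a+j-i)$. Contour integrals run counterclockwise.

\subsection{Paper Outline}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:proj} reduces the SC to a random projection. Sections~\ref{sec:matrix} and~\ref{sec:scalar} derive the exact laws. Section~\ref{sec:bound} compares them with the virtual laws, using two lemmas proved in the appendices.

\section{Signal, Channel, and Noise Models}
\label{sec:model}

Let $n=N_{\rm R}$ and $m=N_{\rm T}$ be the numbers of receive and transmit antennas, with $n\ge m\ge2$. The $n\times m$ channel matrix is
\begin{equation}
\uH=\uHd+\uG\uR^{1/2},
\end{equation}
where $\uG$ is standard Gaussian and $\uR\succ\zero$. The Rician $K$-factor is absorbed into $\uHd$ and $\uR$, so $\uR$ is the matrix $\uR_{{\rm T},K}$ of \cite{SC}. With white receiver noise and per-symbol transmit SNR $\Gs$, the ZF SNR of Stream $i$ is $\gamma_i=\Gs/[\uW^{-1}]_{i,i}$ \cite{gore}.

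For $M$PSK, the average error probability (AEP) is \cite{simon}
\begin{equation}
\label{eq:aep}
P_{{\rm e},i}=\frac1\pi\int_0^{(M-1)\pi/M}
\E\exp\Big(-\gamma_i\frac{\sin^2(\pi/M)}{\sin^2\vartheta}\Big)\,d\vartheta .
\end{equation}

\section{Schur Complement and the Random Projection}
\label{sec:proj}

\subsection{Matrix Partitionings and Conditioned SC}

Fix $1\le v<m$, and put
\[
p=m-v,\qquad q=n-p,\qquad N=n-m+1.
\]
Split $\uH=(\uH_1\ \ \uH_2)$ after column $v$, and partition $\uHd$, $\uW$, and $\uR$ accordingly. The SC is $\uGam=\uW_{11}-\uW_{12}\uW_{22}^{-1}\uW_{21}$. For $v=1$ we have $q=N$ and $\gamma_1=\Gs\uGam$. Any stream can be made Stream 1 by reordering columns. Define
\begin{equation}
\label{eq:params}
\begin{aligned}
\uSig&=\uR_{11}-\uR_{12}\uR_{22}^{-1}\uR_{21},&
\uM&=\uH_{{\rm d},1}-\uH_{{\rm d},2}\uR_{22}^{-1}\uR_{21},\\
\uD&=\uH_{{\rm d},2}\uR_{22}^{-1/2},& \uA&=\uD\uD^\hh .
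\end{aligned}
\end{equation}
The mean--correlation condition of \cite{SC} is $\uM=\zero$.

The $n\times p$ matrix $\uX=\uH_2\uR_{22}^{-1/2}$ is $\uD$ plus a standard Gaussian matrix. Let $\uP=\uX(\uX^\hh\uX)^{-1}\uX^\hh$ and $\uQ=\uI-\uP$. These projections have ranks $p$ and $q$.

The matrix $\widetilde\uH_1=\uH_1-\uH_2\uR_{22}^{-1}\uR_{21}$ is independent of $\uX$, has mean $\uM$ and row covariance $\uSig$, and satisfies $\uGam=\widetilde\uH_1^\hh\uQ\widetilde\uH_1$. Thus $\uGam$ given $\uQ$ is noncentral Wishart. As in \cite[Sec.~III]{SC}, for Hermitian $\uTh$ with $\uSig^{-1}+\uTh\succ\zero$,
\begin{equation}
\label{eq:reduce}
\E\etr(-\uTh\uGam)=\det(\uI+\uTh\uSig)^{-q}\,F(\uS),\qquad
F(\uS)=\E\etr(-\uS\uQ),
\end{equation}
where
\begin{equation}
\label{eq:S}
\uS=\uM\uPsi\uM^\hh,\qquad \uPsi=(\uI+\uTh\uSig)^{-1}\uTh .
\end{equation}
The matrix $\uPsi$ is Hermitian, and $\uPsi\succeq\zero$ when $\uTh\succeq\zero$.

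\subsection{A Family of Virtual Models}

Let $\widehat\uR(z)=\uR+\uHd^\hh\uHd/z$. The column operations that produce $\widetilde\uH_1$ and $\uX$ do not change SCs, and they transform $\widehat\uR(z)$ into
\[
\begin{pmatrix}
\uSig+\uM^\hh\uM/z&\uM^\hh\uD/z\\ \uD^\hh\uM/z&\uI+\uD^\hh\uD/z
\end{pmatrix}.
\]
Since $\uI-\uD(z\uI+\uD^\hh\uD)^{-1}\uD^\hh=z(z\uI+\uA)^{-1}$, the SC in $\widehat\uR(z)$ is
\begin{equation}
\label{eq:Sigz}
\uSig(z)=\uSig+\uM^\hh(z\uI+\uA)^{-1}\uM .
\end{equation}
The virtual model of \cite{steyn,tvt,SC} is $\widehat\uW\sim{\cal CW}_m(n,\widehat\uR(n))$, whose SC is $\uGamh\sim{\cal CW}_v(q,\uSig(n))$. Note that \eqref{eq:Sigz} already reproves \cite[Th.~2]{SC}.

\subsection{Distribution of $\uQ$}

Let $c=\E|\det\uG_p|^{2q}$, where $\uG_p$ is $p\times p$ standard Gaussian. We use two standard facts.

First, if $\uD=\zero$, then
\begin{equation}
\label{eq:polar}
\uX\overset{d}{=}\uU\uY .
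\end{equation}
Here $\uU$ is a uniformly distributed $n\times p$ matrix with orthonormal columns, and $\uY$ is independent of $\uU$, with density $|\det\uY|^{2q}/c$ relative to the law of $\uG_p$. Indeed, both sides are left-unitarily invariant with Gramian ${\cal CW}_p(n,\uI)$.

Second, the determinant moments of a noncentral Wishart matrix \cite{james,mckay} and Kummer's relation \cite{faraut} give, for deterministic $\uY_0$,
\begin{equation}
\label{eq:detmom}
c^{-1}\E|\det(\uY_0+\uG_p)|^{2q}
=\etr(-\uY_0^\hh\uY_0)\,\Foo(p+q;p;\uY_0^\hh\uY_0)
={\cal P}_{p,q}(\uY_0^\hh\uY_0),
\end{equation}
where ${\cal P}_{p,q}(\uY)=\Foo(-q;p;-\uY)$ is the polynomial
\begin{equation}
\label{eq:poly}
{\cal P}_{p,q}(\uY)=\sum_{\kappa}\frac{[-q]_\kappa}{[p]_\kappa}\,
\frac{f^\kappa}{|\kappa|!}\,s_\kappa(-\uY).
\end{equation}
The sum runs over partitions with at most $p$ parts, each at most $q$. We use \eqref{eq:poly} for square matrices of any size.

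\begin{lemma}
\label{lem:density}
Relative to the invariant probability measure $[d\uQ]$ on rank-$q$ projections, $\uQ$ has the density $\etr(-\uA\uQ)\,{\cal P}_{p,q}(\uA(\uI-\uQ))$.
\end{lemma}

\begin{IEEEproof}
The likelihood ratio of $\uX$ with respect to the zero-mean law is $\etr(-\uA)\exp(2\re\tr\uD^\hh\uX)$. Insert \eqref{eq:polar}, for which $\uP=\uU\uU^\hh$, and average over $\uY$. Completing the square gives
\[
\etr(-\uA)\etr(\uD^\hh\uP\uD)\,c^{-1}\E|\det(\uU^\hh\uD+\uG_p)|^{2q}.
\]
Now apply \eqref{eq:detmom}. The matrices $\uD^\hh\uP\uD$ and $\uA\uP$ have the same nonzero eigenvalues.
\end{IEEEproof}

\section{M.G.F.\ of the Matrix SC for Any Mean}
\label{sec:matrix}

For an $n\times n$ matrix $\uB$ and $k\ge0$, let
\begin{equation}
\label{eq:eta}
\eta_k(\uB)=\oint\frac{z^ke^z}{\det(z\uI+\uB)}\dz ,
\end{equation}
with the contour enclosing all poles. Let $\boldsymbol\partial$ be the matrix of derivatives with entries $[\boldsymbol\partial]_{i,j}=\partial/\partial[\uB]_{j,i}$.

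\begin{theorem}
\label{th:matrix}
For all $\uHd$, $\uR$, and $v$, and every Hermitian $\uTh$ with $\uSig^{-1}+\uTh\succ\zero$,
\begin{equation}
\label{eq:matrix}
\E\etr(-\uTh\uGam)
=\frac{\prod_{j=1}^q\frac{(n-j)!}{(j-1)!}}{\det(\uI+\uTh\uSig)^{q}}\;
{\cal P}_{p,q}\big(\uA(\uI+\boldsymbol\partial)\big)
\det\big[\eta_{q-1+i-j}(\uB)\big]_{i,j=1}^q\bigg|_{\uB=\uA+\uM\uPsi\uM^\hh}.
\end{equation}
The derivatives act on $\uB$ only, with $\uA$ held fixed.
\end{theorem}

\begin{IEEEproof}
Let $\uB$ be Hermitian with distinct eigenvalues $-x_1,\dots,-x_n$. The determinantal formula for the hypergeometric function ${}_0F_0$ of two matrix arguments \cite{gross}, with one argument idempotent \cite[App.~III]{SC}, reads after Laplace expansion
\begin{equation}
\label{eq:hciz}
\int\etr(-\uB\uQ)[d\uQ]=\prod_{j=1}^q\frac{(n-j)!}{(j-1)!}
\sum_{|I|=q}\frac{\prod_{l\in I}e^{x_l}}{\prod_{l\in I,\,j\notin I}(x_l-x_j)} ,
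\end{equation}
where $I\subset\{1,\dots,n\}$. By residues, $\eta_k=\sum_lx_l^ke^{x_l}/\prod_{j\ne l}(x_l-x_j)$. The Cauchy--Binet formula therefore identifies the sum in \eqref{eq:hciz} with $\det[\eta_{q-1+i-j}]$. The integral and this determinant are entire in $\uB$, so the identity extends to all $\uB$.

By Lemma~\ref{lem:density},
\[
F(\uS)=\int\etr(-(\uA+\uS)\uQ)\,{\cal P}_{p,q}(\uA(\uI-\uQ))[d\uQ].
\]
Since $\boldsymbol\partial\etr(-\uB\uQ)=-\uQ\etr(-\uB\uQ)$, the polynomial may be taken outside the integral, with $-\uQ$ replaced by $\boldsymbol\partial$. Substitute the result into \eqref{eq:reduce}.
\end{IEEEproof}

\begin{remark}
The operator in \eqref{eq:matrix} has order at most $q\operatorname{rank}\uA$. Each derivative of $\eta_k$ is the integral of $e^z$ times a rational function. Hence \eqref{eq:matrix} is a finite sum of elementary terms, once the eigenvalues of $\uB$ are known. For zero-mean interferers, the operator is the identity, and \eqref{eq:matrix} is the ${}_0F_0$ formula of \cite{SC}.
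\end{remark}

\section{Distribution of ZF SNRs for Any Mean}
\label{sec:scalar}

\subsection{From Rayleigh to Rician Fading by One Contour Integral}

Let $v=1$, and write $\umu$, $\sigma$, and $\theta(z)$ for $\uM$, $\uSig$, and $\uSig(z)$. Thus
\[
\sigma=1/[\uR^{-1}]_{1,1},\qquad \theta(z)=\sigma+\umu^\hh(z\uI+\uA)^{-1}\umu .
\]
With $\operatorname{adj}$ denoting the adjugate, define
\begin{gather}
\uC=\int_0^\infty e^{-y}\operatorname{adj}(y\uI+\uA)\,dy,\\
a(z)=\tr\big[\uC(z\uI+\uA)^{-1}\big],\qquad
b(z)=\umu^\hh(z\uI+\uA)^{-1}\uC(z\uI+\uA)^{-1}\umu .
\end{gather}
The adjugate is a polynomial in $y$, so $\uC$ is obtained by replacing $y^k$ with $k!$.

Fix $\rho>\|\uA\|_2+\umu^\hh\umu/\sigma$. On the circle $|z|=\rho$ we have $|\theta(z)-\sigma|<\sigma$, and so $\re\theta(z)>0$. For $\Phi$ holomorphic on the right half-plane, put
\begin{equation}
\label{eq:L}
{\cal L}[\Phi]=\oint_{|z|=\rho}\frac{e^z}{\det(z\uI+\uA)}
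\Big\{a(z)\,\Phi(\theta(z))+b(z)\,\Phi'(\theta(z))\Big\}\dz .
\end{equation}

\begin{theorem}
\label{th:scalar}
Let $\varphi$ be measurable and bounded by a polynomial on $(0,\infty)$. Let
\[
\Phi(\theta)=\int_0^\infty\varphi(x)\frac{x^{N-1}e^{-x/\theta}}{(N-1)!\,\theta^N}\,dx
\]
be its average over the Gamma law with shape $N$ and scale $\theta$. Then, for all $\uHd$ and $\uR$,
\begin{equation}
\label{eq:transfer}
\E\varphi(\gamma_1/\Gs)={\cal L}[\Phi].
\end{equation}
In particular, omitting the argument $z$, the variable $\gamma_1/\Gs$ has the following Laplace transform, density, and tail, for $s\ge0$ and $x>0$:
\begin{align}
\E e^{-s\gamma_1/\Gs}&=\oint_{|z|=\rho}\frac{e^z}{\det(z\uI+\uA)}
\Big\{\frac{a}{(1+s\theta)^N}-\frac{Nsb}{(1+s\theta)^{N+1}}\Big\}\dz,\label{eq:lt}\\
f(x)&=\oint_{|z|=\rho}\frac{e^{z-x/\theta}}{\det(z\uI+\uA)}\,
\frac{x^{N-1}}{(N-1)!\,\theta^N}\Big\{a+b\,\frac{x-N\theta}{\theta^2}\Big\}\dz,\label{eq:pdf}\\
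\Pr(\gamma_1>\Gs x)&=\oint_{|z|=\rho}\frac{e^{z-x/\theta}}{\det(z\uI+\uA)}
\Big\{a\sum_{k=0}^{N-1}\frac{(x/\theta)^k}{k!}+\frac{b\,x^N}{(N-1)!\,\theta^{N+1}}\Big\}\dz .\label{eq:tail}
\end{align}
\end{theorem}

\begin{IEEEproof}
The idea is to add zero-mean interferers until $\uQ$ has rank one. Append $N-1$ independent standard Gaussian columns to $\uX$; this leaves $\uA$ unchanged. Let $\uu\uu^\hh$ be the projection onto the line orthogonal to all $n-1$ columns. Given $\uX$, this line is uniformly distributed in the range of $\uQ$. With $T=\umu^\hh\uQ\umu$, the Beta moments give
\begin{equation}
\label{eq:beta}
\E|\umu^\hh\uu|^{2k}=\frac{k!}{(N)_k}\,\E T^k .
\end{equation}

Apply Lemma~\ref{lem:density} to the enlarged matrix. Let the columns of $\uU$ be an orthonormal basis of $\uu^\perp$. Only the partitions $(1^k)$ occur in ${\cal P}_{n-1,1}$, and so
\[
{\cal P}_{n-1,1}(\uA\uU\uU^\hh)
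=\frac1{(n-1)!}\int_0^\infty e^{-y}\det(y\uI+\uU^\hh\uA\uU)\,dy
=\frac{\uu^\hh\uC\uu}{(n-1)!}.
\]
By \eqref{eq:hciz} with $q=1$, the uniform average of $e^{-\uu^\hh\uB\uu}$ is $(n-1)!\,\eta_0(\uB)$. Differentiate this in the direction $-\uC$, and take $\uB=\uA+t\umu\umu^\hh$ with $|t|$ small. We obtain
\[
\E e^{-t|\umu^\hh\uu|^2}
=\oint_{|z|=\rho}\frac{e^z\tr[\uC(z\uI+\uB)^{-1}]}{\det(z\uI+\uB)}\dz
=\oint_{|z|=\rho}\frac{e^z}{\det(z\uI+\uA)}
\Big\{\frac a{1+tg}-\frac{tb}{(1+tg)^2}\Big\}\dz ,
\]
where $g=\theta(z)-\sigma$. The second equality uses the rank-one update formulas for the inverse and the determinant. Comparing powers of $t$ and using \eqref{eq:beta} yields
\[
{\cal L}[(\theta-\sigma)^k]=\E T^k/(N)_k,\qquad k\ge0 .
\]

Now let $s\ge0$ and $\psi=s/(1+s\sigma)$. Then $\psi|g|<1$ on the circle, and $T$ is bounded, so we may sum term by term:
\[
\E e^{-\psi T}=\sum_{k\ge0}\frac{(N)_k(-\psi)^k}{k!}{\cal L}[(\theta-\sigma)^k]
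={\cal L}\big[(1+\psi(\theta-\sigma))^{-N}\big].
\]
Multiplying by $(1+s\sigma)^{-N}$ and using \eqref{eq:reduce} gives \eqref{eq:lt}.

Finally, $\re(1/\theta(z))$ has a positive minimum on the circle. The right side of \eqref{eq:pdf} therefore decays exponentially in $x$, and by Fubini's theorem its Laplace transform is \eqref{eq:lt}. Uniqueness of Laplace transforms proves \eqref{eq:pdf}. Integrating it against $\varphi$ proves \eqref{eq:transfer} and \eqref{eq:tail}.
\end{IEEEproof}

\begin{remark}
The integrand in \eqref{eq:lt} is $e^z$ times a rational function. The m.g.f.\ is thus a finite sum of residues, at the eigenvalues of $-\uA$ and $-(\uA+\psi\umu\umu^\hh)$, and \eqref{eq:aep} gives the exact AEP. This determines the SNR distribution and the AEP in every case marked as unknown in \cite[Table~I]{SC}. The virtual approximation replaces ${\cal L}[\Phi]$ with the single value $\Phi(\theta(n))$.
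\end{remark}

\subsection{Finite Expression for Rank-One Mean}

\begin{corollary}
Suppose that $\operatorname{rank}\uHd=1$ and $s>0$. Put $\lambda=\tr\uA$, $\delta=s\,\umu^\hh\umu/(1+s\sigma)$, and $\omega=\lambda+\delta$. Then
\begin{equation}
\label{eq:rank1}
\E e^{-s\gamma_1/\Gs}=(1+s\sigma)^{-N}\sum_{k=0}^N\binom Nk
\frac{\delta^k\lambda^{N-k}}{\omega^N}\,\Foo(k;n;-\omega).
\end{equation}
\end{corollary}

\begin{IEEEproof}
Here $\uA=\lambda\uw\uw^\hh$ for a unit vector $\uw$ whose span contains $\umu$. The matrix $\uC$ equals $(n-1)!$ on $\uw$, and $(n-1)!+\lambda(n-2)!$ on $\uw^\perp$. Hence
\[
\frac{a(z)}{(n-1)!}=\frac1{z+\lambda}+\frac{n-1+\lambda}z,\qquad
\frac{b(z)}{(n-1)!}=-\theta'(z).
\]
One integration by parts turns \eqref{eq:L} into $(n-1)!\oint e^zz^{-n}\Phi(\theta(z))\dz$. Next,
\[
\frac{1+s\sigma}{1+s\theta(z)}=\frac\lambda\omega+\frac\delta\omega\,\frac z{z+\omega}.
\]
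Expand the $N$th power binomially, and use $(n-1)!\oint e^zz^{k-n}(z+\omega)^{-k}\dz=\Foo(k;n;-\omega)$.
\end{IEEEproof}

For $\lambda=0$, only the term $k=N$ remains, and \eqref{eq:rank1} is the Rician--Rayleigh formula of \cite{twc13}.

\section{The Virtual Wishart Distribution as a Sharp Bound}
\label{sec:bound}

\subsection{Monotonicity and a Cram\'er--Rao-Type Inequality}

In both lemmas below, $\uS=\uL\uL^\hh$ with $\uL$ of size $n\times v$, and $\uE=(\uL\ \ \uD)$ is $n\times m$.

\begin{lemma}
\label{lem:mono}
There is an entire function ${\cal F}$ of an $m\times m$ matrix, depending only on $n$, $m$, and $v$, such that $F(\uS)={\cal F}(\uE^\hh\uE)$. At each $\uOm\succeq\zero$, its derivative in every direction $\boldsymbol\Delta\succeq\zero$ is nonpositive.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:mono}.
\end{IEEEproof}

Let $\E_\uS$ denote expectation when the law of $\uX$ is reweighted by $\etr(-\uS\uQ)/F(\uS)$.

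\begin{lemma}
\label{lem:CR}
If $\uS\neq\zero$, then $\E_\uS\uQ\succ q\,(n\uI+\uA+\uS)^{-1}$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:CR}.
\end{IEEEproof}

\subsection{Comparison of $\uGam$ with $\uGamh$}

\begin{theorem}
\label{th:bound}
For all $\uHd$, $\uR$, and $v$, and every $\uTh\succeq\zero$,
\begin{equation}
\label{eq:bound}
\E\etr(-\uTh\uGam)\le\det\big(\uI+\uTh\uSig(n)\big)^{-q}=\E\etr(-\uTh\uGamh).
\end{equation}
Equality holds iff $\uM\uTh=\zero$.
\end{theorem}

\begin{IEEEproof}
Take $\uL=\uM\uPsi^{1/2}$, so that $\uS$ is as in \eqref{eq:S}. Because $\uPsi=\uTh(\uI+\uSig\uTh)^{-1}$, we have $\uS=\zero$ iff $\uM\uTh=\zero$. If $\uS\ne\zero$, Lemma~\ref{lem:CR} gives, for $t>0$,
\[
\frac d{dt}\log F(t\uS)=-\tr(\uS\,\E_{t\uS}\uQ)
<-q\,\frac d{dt}\log\det(n\uI+\uA+t\uS).
\]
Integrating over $(0,1)$ yields
\[
F(\uS)<\det\big(\uI+\uS(n\uI+\uA)^{-1}\big)^{-q}
=\det\big(\uI+\uPsi\uM^\hh(n\uI+\uA)^{-1}\uM\big)^{-q}.
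\]
If $\uS=\zero$, both sides equal $1$. Multiply by $\det(\uI+\uTh\uSig)^{-q}$, and use \eqref{eq:reduce} and \eqref{eq:Sigz}.
\end{IEEEproof}

\begin{remark}
The value $z=n$ is optimal: no smaller $z>0$ can replace it in \eqref{eq:bound} for all channels. Indeed, $\uA=\zero$ gives $\E\uQ=(q/n)\uI$ and $\E\uGam=q\uSig(n)$. For $\uM\neq\zero$, the bound with $z<n$ then fails at $\uTh=t\uI$ for small $t>0$.
\end{remark}

\subsection{The Mean--Correlation Condition as Equality Case}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $\uM=\zero$;
\item $\uGam\overset d=\uGamh$;
\item the two sides of \eqref{eq:bound} agree at a single $\uTh\succ\zero$;
\item $\uGam$ has a CWD, with any degrees of freedom and any scale.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The implications 1)$\Rightarrow$2) and 1)$\Rightarrow$4) follow from \eqref{eq:reduce} and \eqref{eq:Sigz}, as in \cite{SC}. Clearly 2)$\Rightarrow$3), and Theorem~\ref{th:bound} gives 3)$\Rightarrow$1).

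For 4)$\Rightarrow$1), suppose that $\uM\uw\ne\zero$, and let $\tau=\uw^\hh\uSig\uw$. By \eqref{eq:reduce}, for $0<s<1/\tau$,
\[
\E e^{s\uw^\hh\uGam\uw}=(1-s\tau)^{-q}\,
\E\exp\Big(\frac{s}{1-s\tau}\,\uw^\hh\uM^\hh\uQ\uM\uw\Big).
\]
This is finite. By Jensen's inequality, it grows faster than every power of $(1-s\tau)^{-1}$ as $s\uparrow1/\tau$. No Gamma m.g.f.\ behaves in this way, so $\uGam$ has no CWD.
\end{IEEEproof}

\subsection{Consequences for ZF Performance}

Let $\widehat\gamma_i$ be the virtual SNR, which is Gamma-distributed with shape $N$ and scale $\Gs/[\widehat\uR(n)^{-1}]_{i,i}$. Let $\widehat P_{{\rm e},i}$ be the approximate AEP of \cite{tvt,SC}, obtained by using $\widehat\gamma_i$ in \eqref{eq:aep}.

\begin{corollary}
\label{cor:perf}
For every stream and every $\Gs>0$,
\begin{equation}
P_{{\rm e},i}\le\widehat P_{{\rm e},i},\qquad
\E\log(1+\gamma_i)\ge\E\log(1+\widehat\gamma_i).
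\end{equation}
Both inequalities are strict unless $\umu=\zero$ for that stream. Moreover, if $n>m$, then
\begin{equation}
\label{eq:inv}
\E\uW^{-1}\preceq\frac n{n-m}\big(n\uR+\uHd^\hh\uHd\big)^{-1}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
Use Theorem~\ref{th:bound} with $v=1$ in \eqref{eq:aep}, and in $\log(1+x)=\int_0^\infty(1-e^{-sx})e^{-s}\,ds/s$. Integrating \eqref{eq:bound} over scalar $\uTh\in(0,\infty)$ gives
\[
\E[\uW^{-1}]_{1,1}\le[\widehat\uR(n)^{-1}]_{1,1}/(n-m).
\]
Applying this to $\uH\uT$, for every nonsingular $\uT$, proves \eqref{eq:inv}.
\end{IEEEproof}

\begin{corollary}
For fixed $\uR$ and $\uTh\succeq\zero$, the transform $\E\etr(-\uTh\uGam)$ is nonincreasing in $\uHd^\hh\uHd$ with respect to $\succeq$. Thus, increasing $\uHd^\hh\uHd$ in this order cannot raise the AEP or lower the ergodic rate of any stream.
\end{corollary}

\begin{IEEEproof}
We have $(\uM\uPsi^{1/2}\ \ \uD)=\uHd\uT$, where $\uT$ depends only on $\uR$ and $\uTh$. Apply Lemma~\ref{lem:mono} to \eqref{eq:reduce}.
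\end{IEEEproof}

\begin{remark}
Corollary~\ref{cor:perf} does not extend to outage probabilities at all thresholds. If $\umu\ne\zero$, the m.g.f.\ of $\gamma_1/\Gs$ is finite below $1/\sigma$, whereas the virtual one diverges at $1/\theta(n)<1/\sigma$. The virtual SNR therefore has the heavier upper tail. Outage should be computed from \eqref{eq:tail}.
\end{remark}

\section{Summary and Conclusions}

For transmit-correlated Rician fading with any mean, we have derived a finite expression for the m.g.f.\ of the matrix SC, and single-integral expressions for the distribution of each ZF SNR. We have also shown that the virtual CWD bounds the Laplace transform of the SC from above, with the mean--correlation condition of \cite{SC} as the equality case. The virtual approximation may be inaccurate, but it is never optimistic about AEP or ergodic rate.

Receive-side correlation, which is excluded in \cite{SC}, is not covered here either. We have not studied the numerical conditioning of the exact formulas for large arrays.

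\appendices

\section{Proof of Lemma~\ref{lem:mono}}
\label{app:mono}

\subsection{Permutation Operators}

The symmetric group $S_k$ acts on $(\mathbb C^m)^{\otimes k}$ by permuting the factors. Let ${\rm cyc}(\pi)$ count the cycles of $\pi$, and put
\[
{\cal T}_k(t)=\sum_{\pi\in S_k}t^{{\rm cyc}(\pi)}\,\pi .
\]
This operator commutes with $S_k$. We use the following facts.
\begin{itemize}
\item[(a)] ${\cal T}_{k+1}(t)=({\cal T}_k(t)\otimes\uI)\big(t+\sum_{i\le k}(i,k+1)\big)$, where $(i,j)$ is a transposition. Also, ${\cal T}_k(t)$ acts on the $\kappa$-isotypic component as the scalar $[t]_\kappa$ \cite{jucys}.
\item[(b)] If $\uZ$ is $p\times m$ standard Gaussian, then $\E(\uZ^\hh\uZ)^{\otimes k}={\cal T}_k(p)$. This is Wick's formula \cite{graczyk}. In particular, ${\cal T}_k(p)\succeq0$.
\item[(c)] For $\uU$ as in \eqref{eq:polar} and any $p\times n$ matrix $\uY_0$ \cite{james},
\[
\E\exp(2\re\tr\uY_0\uU)={}_0F_1(n;\uY_0\uY_0^\hh)
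=\sum_{d\ge0}\frac1{d!}\sum_{|\kappa|=d}\frac{f^\kappa s_\kappa(\uY_0\uY_0^\hh)}{[n]_\kappa}.
\]
\end{itemize}
Write ${\cal W}_d={\cal T}_d(n)$. Only partitions with at most $m\le n$ parts occur in $(\mathbb C^m)^{\otimes d}$, so ${\cal W}_d\succ0$ by (a). By Schur--Weyl duality, every $m\times m$ matrix $\uY_1$ satisfies
\begin{equation}
\label{eq:SW}
\sum_{|\kappa|=d}\frac{f^\kappa s_\kappa(\uY_1)}{[n]_\kappa}=\tr\big[\uY_1^{\otimes d}\,{\cal W}_d^{-1}\big].
\end{equation}

\subsection{A Series for $F$}

Let $\uOm=\uE^\hh\uE$. Use the likelihood ratio from the proof of Lemma~\ref{lem:density}, the representation \eqref{eq:polar}, and the identity
\[
\etr(-\uL^\hh\uQ\uL)=\etr(-\uL^\hh\uL)\,\E_{\uZ_1}\exp(2\re\tr\uL^\hh\uU\uZ_1),
\]
where $\uZ_1$ is $p\times v$ standard Gaussian. They give
\[
F(\uS)=\etr(-\uOm)\,c^{-1}\,\E\big[|\det\uZ_2|^{2q}\exp(2\re\tr\uE^\hh\uU\uZ)\big],
\]
where $\uZ=(\uZ_1\ \ \uZ_2)$ is $p\times m$ standard Gaussian and independent of $\uU$. Average over $\uU$ by (c) and \eqref{eq:SW}. All terms are nonnegative, so we may then average term by term over $\uZ$:
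\begin{gather}
F(\uS)={\cal F}(\uOm):=\etr(-\uOm)\sum_{d\ge0}\frac1{d!}\tr\big[\uOm^{\otimes d}\uK_d\big],\label{eq:series}\\
\uK_d=c^{-1}\,\E\big[|\det\uZ_2|^{2q}(\uZ^\hh\uZ)^{\otimes d}\big]{\cal W}_d^{-1}.
\end{gather}
Each $\uK_d$ is positive semidefinite and commutes with $S_d$, and $\uK_0=1$. We claim that
\begin{equation}
\label{eq:claim}
\uK_{d+1}\preceq\uK_d\otimes\uI .
\end{equation}
The claim implies $\zero\preceq\uK_d\preceq\uI$, so \eqref{eq:series} is entire. Its derivative in the direction $\boldsymbol\Delta$ is
\[
\etr(-\uOm)\sum_{d\ge0}\frac1{d!}
\tr\big[(\uOm^{\otimes d}\otimes\boldsymbol\Delta)(\uK_{d+1}-\uK_d\otimes\uI)\big],
\]
which is nonpositive for $\uOm,\boldsymbol\Delta\succeq\zero$. It remains to prove \eqref{eq:claim}.

\subsection{Proof of \eqref{eq:claim}}

Let $\xi\in(\mathbb C^m)^{\otimes pq}$ be the $q$th tensor power of the unit antisymmetric tensor proportional to $\ue_{v+1}\wedge\dots\wedge\ue_m$. Then
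\[
|\det\uZ_2|^{2q}=\xi^\hh(\uZ^\hh\uZ)^{\otimes pq}\xi .
\]
Consider $pq+d+1$ tensor factors. The first $pq$ form $q$ \emph{blocks} of size $p$. The next $d$ are called \emph{free}, and the last is labeled $*$. Let ${\cal W}_d$ act on the free factors, and ${\cal W}_{d+1}$ on the free factors together with $*$. Extend all operators by the identity on the remaining factors, and put
\[
{\cal K}={\cal T}_{pq+d}(p)\,{\cal W}_d^{-1},\qquad
{\cal K}'={\cal T}_{pq+d+1}(p)\,{\cal W}_{d+1}^{-1},\qquad
{\cal Z}={\cal T}_{pq+d+1}(p)\,{\cal W}_d^{-1}.
\]
Each is a product of two commuting positive semidefinite operators, and so is positive semidefinite. By (b), every $y\in(\mathbb C^m)^{\otimes(d+1)}$ satisfies
\[
c\,y^\hh(\uK_d\otimes\uI-\uK_{d+1})y=(\xi\otimes y)^\hh({\cal K}-{\cal K}')(\xi\otimes y).
\]
It therefore suffices to show that ${\cal K}\succeq{\cal K}'$ on the subspace ${\cal V}$ of tensors that are antisymmetric within each block.

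Define
\[
{\cal X}=n+\sum_{i\ {\rm free}}(i,*),\qquad
{\cal Y}=p+\sum_{i\ne*}(i,*),\qquad {\cal R}={\cal X}-{\cal Y}.
\]
All six operators are Hermitian and commute with permutations within blocks, so they preserve ${\cal V}$. By (a), ${\cal X}={\cal W}_{d+1}{\cal W}_d^{-1}\succ0$.

The operator ${\cal Y}$ commutes with every permutation that fixes $*$. The operator ${\cal X}$ commutes with permutations of the free factors. Hence ${\cal Z}$ commutes with ${\cal X}$, ${\cal Y}$, and ${\cal R}$, and (a) gives
\begin{equation}
\label{eq:KZ}
{\cal K}{\cal Y}={\cal Y}{\cal K}={\cal Z}={\cal K}'{\cal X}={\cal X}{\cal K}'.
\end{equation}

Since $n-p=q$ is the number of blocks,
\[
{\cal R}=\sum_{{\rm blocks}\ \beta}\Big(1-\sum_{i\in\beta}(i,*)\Big).
\]
On ${\cal V}$, the term for $\beta$ is $p+1$ times the orthogonal projection that antisymmetrizes the factors $\beta\cup\{*\}$. Thus ${\cal R}\succeq0$ on ${\cal V}$. Finally, by \eqref{eq:KZ},
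\[
{\cal X}({\cal K}-{\cal K}'){\cal X}
=({\cal Y}+{\cal R}){\cal K}({\cal Y}+{\cal R})-{\cal Z}({\cal Y}+{\cal R})
={\cal Z}{\cal R}+{\cal R}{\cal K}{\cal R}.
\]
Both terms on the right are positive semidefinite on ${\cal V}$, and ${\cal X}$ is invertible there. This proves \eqref{eq:claim} and the lemma.

\section{Proof of Lemma~\ref{lem:CR}}
\label{app:CR}

\subsection{Integration by Parts}

Under $\E_\uS$, the matrix $\uX$ has density
\[
h(\uX)\propto\etr\big(-(\uX-\uD)^\hh(\uX-\uD)-\uS\uQ\big).
\]
Let $\uX^+=(\uX^\hh\uX)^{-1}\uX^\hh$. For an $n\times p$ matrix $\uY$, let $\partial_\uY=\sum_{i,k}[\uY]_{i,k}\,\partial/\partial[\uX]_{i,k}$ be the Wirtinger derivative, for which $\uX^\hh$ is held constant. Then
\[
\partial_\uY\uP=-\partial_\uY\uQ=\uQ\uY\uX^+ .
\]
For a constant $n\times n$ matrix $\uT$, take the vector field $\uY=\uQ\uT\uX$. Using $\uX^\hh\uQ=\zero$, we find
\begin{align*}
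\partial_\uY\uP&=-\partial_\uY\uQ=\uQ\uT\uP,\\
\partial_\uY\log h&=\tr\big[\uT(\uX\uD^\hh+\uP\uS)\uQ\big],\\
\sum_{i,k}\frac{\partial[\uY]_{i,k}}{\partial[\uX]_{i,k}}
&=p\tr(\uT\uQ)-q\tr(\uT\uP)=\tr\big[\uT(n\uQ-q\uI)\big].
\end{align*}
Put
\[
\uV=(n\uI+\uX\uD^\hh+\uP\uS)\uQ .
\]
For any polynomial $\phi$ in the entries of $\uX$, $\uX^\hh$, and $\uQ$, integration by parts yields
\begin{equation}
\label{eq:stein}
\E_\uS\big[\phi\,\tr(\uT(\uV-q\uI))\big]=-\E_\uS[\partial_\uY\phi].
\end{equation}

There are no boundary terms. The field $\phi h\uY$ has Gaussian decay, and it is smooth off the set of rank-deficient $\uX$. That set has real codimension $2(q+1)$, so almost every coordinate line avoids it. The first derivatives of the field are bounded by a polynomial times $(1+\|\uX^+\|_2)h$. This is integrable, because $\E\tr(\uX^\hh\uX)^{-1}=p/q<\infty$ in the zero-mean case.

Taking $\phi=1$ in \eqref{eq:stein} gives
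\begin{equation}
\label{eq:first}
\E_\uS\uV=q\uI .
\end{equation}
Next, $\uV^\hh=\uQ(n\uI+\uD\uX^\hh+\uS\uP)$, so
\[
\partial_\uY\uV^\hh=-\uQ\uT\uP(n\uI+\uD\uX^\hh+\uS\uP)+\uQ\uS\uQ\uT\uP .
\]
Take $\uT=\ue_i\ue_j^\hh$ and $\phi=[\uV^\hh]_{i,l}$ in \eqref{eq:stein}, and sum over $i$. The result is the $(j,l)$ entry of
\[
\E_\uS[(\uV-q\uI)\uV^\hh]
=q\,\E_\uS\big[\uP(n\uI+\uD\uX^\hh+\uS\uP)\big]-\E_\uS[\tr(\uS\uQ)\uP].
\]
Adding $q\,\E_\uS\uV^\hh$ to both sides gives
\begin{equation}
\label{eq:second}
\E_\uS[\uV\uV^\hh]=q\,\E_\uS\big[n\uI+\uD\uX^\hh+\uS\uP\big]-\E_\uS[\tr(\uS\uQ)\uP].
\end{equation}

\subsection{Use of Monotonicity}

By Lemma~\ref{lem:mono}, at $\uOm=\uE^\hh\uE$ we have $d\log{\cal F}=-\tr(\uXi\,d\uOm)$ for some $\uXi\succeq\zero$. The derivative of $\log F$ with respect to the complex conjugate of $\uE$ is therefore $-\uE\uXi$. Computing the same derivative under the integral that defines $F$ gives
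\[
\uE\uXi=\big(\,\E_\uS[\uQ]\,\uL\ \ \ \ \uD-\E_\uS\uX\,\big).
\]
Consequently,
\[
\uE\uXi\uE^\hh=\uE(\uE\uXi)^\hh=\uS\,\E_\uS\uQ+\uA-\uD\,\E_\uS\uX^\hh
=\uA+\uS-\E_\uS[\uD\uX^\hh+\uS\uP].
\]
With $\uB_n=n\uI+\uA+\uS$, equation \eqref{eq:second} becomes
\begin{equation}
\label{eq:fisher}
\E_\uS[\uV\uV^\hh]=q\uB_n-q\,\uE\uXi\uE^\hh-\E_\uS[\tr(\uS\uQ)\uP]\prec q\uB_n .
\end{equation}
The inequality is strict because $\uS\ne\zero$ and $p,q\ge1$: for each $\uw\ne\zero$, the product $\tr(\uS\uQ)\,\uw^\hh\uP\uw$ is almost surely positive.

Finally, $\uV\uQ=\uV$. Hence \eqref{eq:first} and \eqref{eq:fisher} give
\begin{align*}
\zero&\preceq\E_\uS\big[(\uQ-\uB_n^{-1}\uV)(\uQ-\uB_n^{-1}\uV)^\hh\big]\\
&=\E_\uS\uQ-2q\uB_n^{-1}+\uB_n^{-1}\E_\uS[\uV\uV^\hh]\uB_n^{-1}
\prec\E_\uS\uQ-q\uB_n^{-1},
\end{align*}
which proves the lemma.

\begin{thebibliography}{99}
\footnotesize

\bibitem{SC} C.~Siriteanu, A.~Takemura, S.~Kuriki, D.~St.~P.~Richards, and H.~Shin, ``Schur complement based analysis of MIMO zero-forcing for Rician fading,'' arXiv:1401.0430, 2014.

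\bibitem{gore} D.~A.~Gore, R.~W.~Heath, and A.~J.~Paulraj, ``Transmit selection in spatial multiplexing systems,'' \emph{IEEE Commun. Lett.}, vol.~6, 2002.

\bibitem{kiessling} M.~Kiessling and J.~Speidel, ``Analytical performance of MIMO zero-forcing receivers in correlated Rayleigh fading environments,'' in \emph{Proc. IEEE SPAWC}, 2003.

\bibitem{steyn} H.~S.~Steyn and J.~J.~J.~Roux, ``Approximations for the non-central Wishart distributions,'' \emph{South African Statist. J.}, vol.~6, 1972.

\bibitem{tvt} C.~Siriteanu, Y.~Miyanaga, S.~D.~Blostein, S.~Kuriki, and X.~Shi, ``MIMO zero-forcing detection analysis for correlated and estimated Rician fading,'' \emph{IEEE Trans. Veh. Technol.}, vol.~61, 2012.

\bibitem{twc13} C.~Siriteanu, S.~D.~Blostein, A.~Takemura, H.~Shin, S.~Yousefi, and S.~Kuriki, ``Exact MIMO zero-forcing detection analysis for transmit-correlated Rician fading,'' arXiv:1307.2958, 2013.

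\bibitem{rank1} C.~Siriteanu, A.~Takemura, C.~Koutschan, S.~Kuriki, D.~St.~P.~Richards, and H.~Shin, ``Exact ZF analysis and computer-algebra-aided evaluation in rank-1 LoS Rician fading,'' arXiv:1507.07056, 2015.

\bibitem{chisq} C.~Siriteanu, S.~Kuriki, D.~Richards, and A.~Takemura, ``Chi-square mixture representations for the distribution of the scalar Schur complement in a noncentral Wishart matrix,'' arXiv:1512.08159, 2015.

\bibitem{kieburg} M.~Kieburg, G.~Akemann, G.~Alfano, and G.~Caire, ``Closed-form performance analysis of linear MIMO receivers in general fading scenarios,'' arXiv:1901.09740, 2019.

\bibitem{hillier} G.~Hillier and R.~Kan, ``Properties of the inverse of a noncentral Wishart matrix,'' \emph{Econometric Theory}, vol.~38, 2022.

\bibitem{delmoral} P.~Del~Moral, B.~Nasri, and B.~R\'emillard, ``Fluctuations and long-time stability of multivariate ensemble Kalman filters,'' arXiv:2601.17392, 2026.

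\bibitem{chikuse} Y.~Chikuse, \emph{Statistics on Special Manifolds}. Springer, 2003.

\bibitem{jucys} A.-A.~A.~Jucys, ``Symmetric polynomials and the center of the symmetric group ring,'' \emph{Rep. Math. Phys.}, vol.~5, 1974.

\bibitem{novak} J.~Novak, ``Jucys--Murphy elements and the unitary Weingarten function,'' \emph{Banach Center Publ.}, vol.~89, 2010.

\bibitem{genest} C.~Genest, F.~Ouimet, and D.~Richards, ``On the Gaussian product inequality conjecture for disjoint principal minors of Wishart random matrices,'' arXiv:2311.00202, 2023.

\bibitem{simon} M.~K.~Simon and M.-S.~Alouini, \emph{Digital Communication over Fading Channels}, 2nd~ed. Wiley, 2005.

\bibitem{james} A.~T.~James, ``Distributions of matrix variates and latent roots derived from normal samples,'' \emph{Ann. Math. Statist.}, vol.~35, 1964.

\bibitem{mckay} M.~R.~McKay and I.~B.~Collings, ``General capacity bounds for spatially correlated Rician MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

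\bibitem{faraut} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}. Oxford Univ. Press, 1994, ch.~XV.

\bibitem{gross} K.~I.~Gross and D.~St.~P.~Richards, ``Total positivity, spherical series, and hypergeometric functions of matrix argument,'' \emph{J. Approx. Theory}, vol.~59, 1989.

\bibitem{graczyk} P.~Graczyk, G.~Letac, and H.~Massam, ``The complex Wishart distribution and the symmetric group,'' \emph{Ann. Statist.}, vol.~31, 2003.

\end{thebibliography}
\end{document}
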